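\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[teo]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Uniform simplicity and commutator width one]{Uniform simplicity and commutator width one for homeomorphism groups of tilable laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{57S05, 37C85, 20F12}
\keywords{tilable lamination, leaf-preserving homeomorphisms, uniform simplicity, commutator width}

\begin{abstract}
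Let $\Omega$ be a minimal tilable lamination of dimension $d$. We prove that the whole group of leaf-preserving homeomorphisms of $\Omega$ is connected, that each of its elements is a single commutator, and that each element is a product of $2d+2$ conjugates of any given nontrivial element and its inverse. At least $d+1$ conjugates are needed in general. The same holds for the subgroup preserving the vertical structure.
\end{abstract}

\maketitle

\section{Introduction}

We prove that the full group $\Homeo_\cL(\Omega)$ of leaf-preserving homeomorphisms of a minimal tilable lamination $\Omega$ is connected and uniformly simple, and that each of its elements is a commutator. There is no restriction on the dimension.

For manifolds, simplicity theorems of this kind go back to Anderson \cite{An} and Fisher \cite{F}. Their quantitative versions depend on the manifold. A group is \emph{uniformly simple} if there is an $N$ such that, for every $g\neq\Id$, each element is a product of at most $N$ conjugates of $g^{\pm1}$. Burago, Ivanov and Polterovich \cite{BIP} and Tsuboi \cite{Ts1} obtained bounds on commutator length or on $N$ for the diffeomorphism groups of many manifolds. Bowden, Hensel and Webb \cite{BHW} showed that no such bounds exist for closed orientable surfaces of positive genus. Every orientation-preserving homeomorphism of a sphere is a single commutator, by Tsuboi \cite{Ts2}, and Bhat and Vlamis \cite{BV} proved the same for Euclidean spaces.

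Tilable laminations \cite{BBG} are compact spaces foliated by copies of $\R^d$, with Cantor transversals. They include the hulls of aperiodic tilings of finite local complexity and the suspensions of free $\Z^d$-actions on the Cantor set. Aliste-Prieto and Petite \cite{APP} studied $\Homeo_\cL(\Omega)$ and its subgroup $\Homeo_{vsp}(\Omega)$ of maps that also preserve the vertical structure. Their main theorem states that, for minimal $\Omega$ and for either group $G$, the identity component $G^0$ is open, path connected and simple. For $d=1$ they also wrote every element of $G^0$ as a product of two commutators. The later work that we know of on these groups concerns $d=1$. In that case $\Homeo_\cL(\Omega)$ is connected, by \cite{K} and \cite[Theorem 3.1]{BCE}, and finitely generated simple groups acting in this way are studied in \cite{MBT} and \cite{HLNR}.

Our main result is the following.

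\begin{teo}\label{teo:main}
Let $\Omega$ be a minimal tilable lamination of dimension $d\ge1$, and let $G$ be $\Homeo_\cL(\Omega)$ or $\Homeo_{vsp}(\Omega)$, with the $C^0$-topology.
\begin{enumerate}
\item $G$ is path connected and all its homotopy groups are trivial. In particular $G^0=G$.
\item For every $g\neq\Id$ in $G$, each element of $G$ is a product of $d+1$ conjugates of $g$ and $d+1$ conjugates of $g^{-1}$. In particular $G$ is simple. For some $g\ne\Id$, there are elements that are not products of $d$ or fewer conjugates of $g^{\pm1}$.
\item Every element of $G$ is a commutator of two elements of $G$.
\end{enumerate}
\end{teo}

Item (3) is optimal, and it improves on \cite{APP} already for $d=1$. Item (2) shows that the best constant $N$ of uniform simplicity satisfies $d+1\le N\le 2d+2$. We do not determine its exact value.

Much of this does not need minimality. Let $H(\Omega)$ be the group of homeomorphisms with continuous displacement along the leaves, and let $H_{vsp}(\Omega)$ be its subgroup preserving the vertical structure. For minimal $\Omega$ these are the two groups above. A \emph{multibox} is a finite disjoint union of boxes whose slices are topological balls; see Definition \ref{def:multibox}.

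\begin{teo}\label{teo:general}
Let $\Omega$ be any tilable lamination of dimension $d\geq 1$, and let $G$ be $H(\Omega)$ or $H_{vsp}(\Omega)$.
\begin{enumerate}
\item Items (1) and (3) of Theorem \ref{teo:main} hold for $G$. Moreover, $H(\Omega)$ is the group $D(\Omega)$ of all homeomorphisms isotopic to the identity.
\item Every element of $G$ is a product of $d+1$ elements each supported in a multibox, and $d+1$ cannot be lowered.
\item $G$ is simple if and only if $\Omega$ is minimal.
\end{enumerate}
\end{teo}

The proofs rest on a change of scale. Since the leaves are Euclidean spaces, $\Omega$ has triangulations with arbitrarily large simplices of bounded shape, and any given element of $G$ is small with respect to them. This is similar in spirit to Kister's treatment of bounded homeomorphisms of $\R^d$ \cite{Ki}. The triangulations are built in Section \ref{sec:prelim}. In Section \ref{sec:partition} we deduce the factorization into $d+1$ pieces from the Edwards--Kirby theorem, which \cite{APP} applies near the identity. Connectedness and the lower bounds are also proved there. Section \ref{sec:contractions} adapts to Cantor families Tsuboi's idea \cite{Ts2} of turning two maps into conjugate contractions. Section \ref{sec:simple} proves uniform simplicity. In Section \ref{sec:commutator} we construct commuting homeomorphisms $a,b$ such that $ab^i$ contracts a neighborhood of the support of the $i$-th piece. Since $[ab^i,b]=[a,b]$, one pair of elements can then absorb all the pieces in turn.

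\section{Preliminaries}\label{sec:prelim}

\subsection{Tilable laminations and their sections}

We follow \cite{BBG,APP}. A \emph{tilable lamination} of dimension $d$ is a compact metric space $\Omega$ with an atlas of charts onto products $O\times C$, where $O\subset\R^d$ is open and $C$ is a Cantor set. The transition maps have the form $(t,c)\mapsto(t+a,\gamma(c))$, and every leaf is isometric to $\R^d$. Chart domains are called \emph{boxes}. The subsets corresponding to $O\times\{c\}$ and $\{t\}\times C$ are \emph{slices} and \emph{verticals}. Translation along slices generates a continuous free action of $\R^d$, written $x+t$, whose orbits are the leaves. The lamination is \emph{minimal} if all leaves are dense.

We write $\B_r$ for the closed ball of radius $r$ about $0$ in $\R^d$. Unless stated otherwise, distances and diameters are measured in the leaves: $\dist(x,x+t)=|t|$, and different leaves are at infinite distance. A set $P\subset \Omega$ is \emph{$r$-separated} if distinct points of $P$ are at distance greater than $r$. It is \emph{$r$-dense} if $P+\B_r=\Omega$.

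A \emph{section} is a finite union of compact open subsets of verticals. The form of the transition maps and compactness give the following facts.
\begin{itemize}
\item[(S1)] Translates, clopen subsets and finite unions of sections are sections. If $P$ is a section and $O\subset\R^d$ is open, then $P+O$ is open.
\item[(S2)] For sections $P,Q$ and $r>0$, the set $\{t\in\B_r: p+t\in Q\}$ is finite and is a locally constant function of $p\in P$.
\end{itemize}
When we say that an object in the leaf of $p$ is locally constant in $p\in P$, we read it in $\R^d$ through the map $t\mapsto p+t$.

\begin{lemma}\label{lem:nets}
Let $r>0$.
\begin{itemize}
\item[(a)] Every section has a finite clopen partition into $r$-separated sets.
\item[(b)] There is a section that is $r$-separated and $2r$-dense.
\item[(c)] Every $r$-separated section is a disjoint union of $m=41^d$ clopen $20r$-separated sets, some of which may be empty.
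\end{itemize}
\end{lemma}

\begin{proof}
(a) For $p$ in the section $P$, list the nonzero $t\in\B_r$ with $p+t\in P$. By (S2) and freeness, a small clopen neighborhood $C$ of $p$ has the same list at all its points and is disjoint from $C+t$ for each $t$ in the list. So $C$ is $r$-separated, and we conclude by compactness.

(b) By compactness there is an $r$-dense section. Partition it as in (a) and go through the pieces in order. Keep the points at distance greater than $r$ from all points kept earlier. By (S2) the kept sets are clopen.

(c) By a volume count, each point has fewer than $m$ other points of the section within distance $20r$. Partition the section into clopen $20r$-separated pieces and go through them in order. Give each point the first of $m$ colors not yet used within distance $20r$.
\end{proof}

\subsection{Groups of homeomorphisms}

Let $H(\Omega)$ be the group of homeomorphisms of the form $f(x)=x+\Phi_f(x)$, with continuous \emph{displacement} $\Phi_f\colon\Omega\to\R^d$. Put $\|f\|=\max|\Phi_f|$, so that $\|fg\|\le\|f\|+\|g\|$ and $\|f^{-1}\|=\|f\|$. Uniform convergence of displacements defines a group topology, the \emph{displacement topology}, which is finer than the $C^0$-topology.

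The subgroup $H_{vsp}(\Omega)$ consists of those $f$ for which, given any section $P$ and any $r>0$, the restriction of $t\mapsto\Phi_f(p+t)$ to $\B_r$ is locally constant in $p\in P$. For tilings this is strong pattern equivariance of the displacement. It is the sense in which the proofs of \cite{APP} use preservation of the vertical structure.

\begin{teo}[Kwapisz \cite{K}]\label{teo:K}
If $\Omega$ is minimal, every leaf-preserving homeomorphism has continuous displacement.
\end{teo}

Thus for minimal $\Omega$ we have $\Homeo_\cL(\Omega)=H(\Omega)$ and $\Homeo_{vsp}(\Omega)=H_{vsp}(\Omega)$. \emph{From now on $G$ denotes $H(\Omega)$ or $H_{vsp}(\Omega)$, and minimality is assumed only in Section \ref{sec:simple}.} We write $[f,g]=fgf^{-1}g^{-1}$. The support of $f$ is the closure of the set of points that it moves.

\begin{definition}\label{def:multibox}
A \emph{multibox} is an open set $U\subset\Omega$ with a homeomorphism
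\[P\times\R^d\to U,\qquad (p,y)\mapsto p+\gamma_p(y).\]
Here $P$ is a section, and $\gamma_p$ is a homeomorphism from $\R^d$ onto a bounded open subset of $\R^d$ which is locally constant in $p$. The images of $\{p\}\times\R^d$, $P\times\B_s$ and $\{p\}\times\B_s$ are denoted by $U_p$, $U(s)$ and $U(s)_p$.
\end{definition}

An element of $G$ supported in $U$ permutes the slices $U_p$ and has a fixed point in each, so it preserves each of them. Hence the elements of $H(\Omega)$ supported in $U(s)$ are exactly the continuous families, indexed by $P$, of homeomorphisms of $\R^d$ supported in $\B_s$. The elements of $H_{vsp}(\Omega)$ correspond to the locally constant families.

\begin{lemma}\label{lem:families}
Let $z\mapsto f_z$ be a continuous map from a locally connected space to $\Homeo(\Omega)$, with the $C^0$-topology. Given $z_0$ and $\varepsilon>0$, we have $f_zf_{z_0}^{-1}\in H(\Omega)$ and $\|f_zf_{z_0}^{-1}\|\le\varepsilon$ for all $z$ near $z_0$.
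\end{lemma}

\begin{proof}
Cover $\Omega$ by finitely many boxes whose slices are balls of diameter at most $\varepsilon$. Let $\ell$ be a Lebesgue number of this cover for the metric of $\Omega$. Choose a connected neighborhood $N$ of $z_0$ on which $f_zf_{z_0}^{-1}$ moves points by less than $\ell/3$ in that metric. For each $x$, the connected set $\{f_zf_{z_0}^{-1}(x):z\in N\}$ lies in one of the boxes, hence in the slice of $x$. The same box serves for all points near $x$. So the displacement can be read in a chart, and it is continuous and bounded by $\varepsilon$.
\end{proof}

\subsection{Large triangulations}

The next proof uses a standard perturbation of Delaunay decompositions; compare \cite{BDG}.

\begin{lemma}\label{lem:triang}
There is a constant $K=K(d)$ with the following property. For every $R>0$ there are disjoint sections $P_0,\dots,P_d$, and a triangulation of each leaf by Euclidean simplices, such that:
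\begin{itemize}
\item[(i)] the vertices are the points of $P_0\cup\dots\cup P_d$, and each $d$-simplex has one vertex in each $P_i$;
\item[(ii)] each $d$-simplex has diameter at most $KR$, and all its heights are at least $R/K$;
\item[(iii)] the triangulated star of $p$ is locally constant in $p\in P_i$.
\end{itemize}
\end{lemma}

\begin{proof}
In this proof $\theta,\theta',\theta''$ are positive constants depending only on $d$. Take an $R$-separated, $2R$-dense section, and partition it into finitely many clopen $30R$-separated pieces. We move the points of one piece after another, each by a vector of length at most $R/4$.

When a point $q$ is moved, consider the affine subspaces spanned by at most $d$ of the points moved earlier that now lie within $10R$ of $q$. Their number is bounded in terms of $d$. So for small $\theta$ their $\theta R$-neighborhoods do not cover $q+\B_{R/4}$, and we move $q$ outside these neighborhoods. By (S2) the vector can be chosen locally constant in $q$. The result is a section $Q$ which is $R/2$-separated and $3R$-dense.

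Consider the Delaunay decomposition of each leaf. Its cells are the convex hulls of the points of $Q$ on the boundary of a ball whose interior misses $Q$. They form a face-to-face decomposition into convex polytopes, of diameter at most $6R$ and with a bounded number of vertices. By (S2), the cells containing $q\in Q$ are locally constant in $q$.

The vertices of a cell were moved at different stages. Listing them in that order, we see that any $k+1\le d+1$ of them span a simplex of $k$-volume at least $(\theta R)^k/k!$. Its diameter is at most $6R$, so all its heights are at least $\theta'R$.

Let $P_k$ be the set of centroids of the vertex sets of the $k$-cells, and take the barycentric subdivision. Then (i) and (iii) hold. Let $F_0\subset\dots\subset F_d$ be a flag of cells. The vertices of $F_k$ lie on one side of the affine span of $F_{k-1}$ in that of $F_k$, and one of them is at distance at least $\theta'R$ from it. So the centroid of $F_k$ is at distance at least $\theta''R$ from that span. The simplex of the flag therefore has volume at least $(\theta''R)^d/d!$ and diameter at most $6R$. This gives (ii).
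\end{proof}

We fix such a triangulation for each $R$, and omit $R$ from the notation. Let $\lambda_i\colon\Omega\to[0,1]$ be affine on simplices, equal to $1$ on $P_i$ and to $0$ on the other vertices. These functions are continuous, have sum $1$, and are $(K/R)$-Lipschitz along leaves. Put
\[U_i=\{\lambda_i>0\},\qquad \mu_i=\frac{1-\lambda_i}{\lambda_i}.\]
The set $U_i$ is the disjoint union of the open stars $U_{i,p}$ of the vertices $p\in P_i$. It is a multibox, with coordinates
\[p+t\mapsto \bigl(p,\ \mu_i(p+t)\,t/|t|\bigr),\qquad p\mapsto(p,0).\]
In these coordinates $U_i(s)=\{\mu_i\le s\}=\{\lambda_i\ge 1/(1+s)\}$. The star $U_{i,p}$ contains the open ball of radius $R/K$ about $p$. For $0<s<s'$ we have
\begin{equation}\label{eq:sizes}
\diam U_i(s)_p\le 2KRs,\qquad U_i(s)_p+\B_{r}\subset U_i(s')_p\ \text{ for }\ r=\frac RK\Bigl(\frac1{1+s}-\frac1{1+s'}\Bigr).
\end{equation}
Finally we set
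\[V_i=U_i(2d+1)=\Bigl\{\lambda_i\ge\frac1{2d+2}\Bigr\},\qquad V_{i,p}=U_i(2d+1)_p .\]

\section{Partition into $d+1$ pieces}\label{sec:partition}

We use the time-one map of the deformation of Edwards and Kirby. Spaces of embeddings carry the compact-open topology.

\begin{teo}[{\cite[Theorem 5.1]{EK}}]\label{teo:EK}
Let $O\subset\R^d$ be an open neighborhood of a compact set $C$, and let $Z_1,\dots,Z_l$ be closed sets with neighborhoods $N_1,\dots,N_l$. There are a compact set $C'\subset O$ and a continuous map $\varphi\mapsto\varphi^*$, from a neighborhood of the inclusion in the space of embeddings $O\to\R^d$ to that space, such that:
\begin{itemize}
\item $\Id^*=\Id$;
\item $\varphi^*=\Id$ on $C$, and $\varphi^*=\varphi$ on $O\setminus C'$;
\item if $\varphi=\Id$ on $O\cap N_j$, then $\varphi^*=\Id$ on $O\cap Z_j$.
\end{itemize}
\end{teo}

Below, $O$ is the interior of $\B_4$, and $|\varphi-\Id|$ denotes the supremum norm.

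\begin{lemma}\label{lem:cutoff}
For every $\eta>0$ there are $\delta>0$ and a continuous map $\varphi\mapsto\hat\varphi$ with the following properties. It is defined on the embeddings $\varphi\colon O\to\R^d$ with $|\varphi-\Id|\le\delta$, and its values are homeomorphisms of $\R^d$ supported in a fixed compact subset of $O$. Moreover:
\begin{itemize}
\item[(a)] $\hat\varphi=\varphi$ on $\B_2$;
\item[(b)] $\hat\varphi(y)=y$ whenever $\varphi=\Id$ on $O\cap(y+\B_\eta)$. In particular $\widehat{\Id}=\Id$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Theorem \ref{teo:EK} with $C=\B_2$, and with closed sets $Z_j$ that cover $\B_4$ and have neighborhoods $N_j$ of diameter less than $\eta$. The embeddings $\varphi$ and $\varphi^*$ of the open ball $O$ agree outside a compact set, so they have the same image. Let $\hat\varphi$ be $\varphi\circ(\varphi^*)^{-1}$ on this image and the identity elsewhere. It is supported in $\varphi(C')$, which lies in a fixed compact subset of $O$ if $\delta$ is small. It depends continuously on $\varphi$, and (a) and (b) follow from the properties of $\varphi^*$.
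\end{proof}

\begin{prop}\label{prop:partition}
There is a constant $L=L(d)$ with the following property. Let $r>0$ and $R\ge Lr$. Every $f\in G$ with $\|f\|\le r$ can be written as
\[f=f_0f_1\cdots f_d,\qquad f_i\in G,\quad \supp f_i\subset V_i,\quad \|f_i\|\le Lr,\]
where the $f_i$ depend continuously on $f$ in the displacement topology.
\end{prop}

\begin{proof}
Let $n=(d+1)m$, with $m$ as in Lemma \ref{lem:nets}, and apply Lemma \ref{lem:cutoff} with $\eta=1/n$. By continuity at the identity we can choose, from the last to the first, numbers $0<\delta_0<\dots<\delta_n\le\min(\delta,1)$ such that
\[|\varphi-\Id|\le\delta_{k-1}\ \Longrightarrow\ |\hat\varphi-\Id|\le\delta_k-\delta_{k-1}.\]
Put $\rho=r/\delta_0$ and $L=16(d+1)K/\delta_0$.

By Lemma \ref{lem:nets}, there is a $\rho$-dense section that is a disjoint union of $m$ clopen $10\rho$-separated sets. The open sets $O_i=\{\lambda_i>3/(4d+4)\}$ cover $\Omega$. Split each of the $m$ sets into clopen subsets of $O_0,\dots,O_d$. We obtain sections $Q_1,\dots,Q_n$, ordered so that the first $m$ lie in $O_0$, the next $m$ lie in $O_1$, and so on.

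Set $F_0=f$. Suppose that $F_{k-1}\in G$ is defined and $\|F_{k-1}\|\le\delta_{k-1}\rho$. For $q\in Q_k$ and $y\in O$, define $\varphi_q$ and $u_k$ by
\[F_{k-1}(q+\rho y)=q+\rho\,\varphi_q(y),\qquad u_k(q+\rho y)=q+\rho\,\widehat{\varphi_q}(y).\]
Extend $u_k$ by the identity outside the multibox $Q_k+\rho O$. The family $\varphi_q$ is continuous in $q$, and locally constant if $G=H_{vsp}(\Omega)$. So $u_k\in G$, and $\|u_k\|\le(\delta_k-\delta_{k-1})\rho$. Put $F_k=u_k^{-1}F_{k-1}$. Then $\|F_k\|\le\delta_k\rho$, and the construction continues.

We claim that $F_n=\Id$. Any point $x$ lies within $\rho$ of some $Q_k$. By (a), $F_k$ is the identity on $x+\B_\rho$. By (b), if $F_{j-1}$ is the identity on $x+\B_s$ with $s\geq\eta\rho$, then $u_j$ and $F_j$ are the identity on $x+\B_{s-\eta\rho}$. Fewer than $n=1/\eta$ steps remain after step $k$, so $F_n(x)=x$.

Hence $f=u_1\cdots u_n$. Let $f_i=u_{im+1}\cdots u_{im+m}$. Then $\|f_i\|\le\delta_n\rho\le Lr$ and $\supp f_i\subset O_i+\B_{4\rho}$. This set lies in $V_i$, because $4\rho K/R\le1/(4d+4)$. Every step is continuous in $f$.
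\end{proof}

\begin{prop}\label{prop:connected}
For every $k\ge0$, every $C^0$-continuous map from the sphere $S^k$ to $G$ is homotopic in $G$ to the constant map $\Id$. Moreover $H(\Omega)=D(\Omega)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:families} the map is continuous in the displacement topology. So its values have norm at most some $r$. Proposition \ref{prop:partition} writes it as a product of $d+1$ continuous maps, the $i$-th taking values among the elements supported in $V_i$.

These elements form a contractible group, by Alexander's trick. In the coordinates of $U_i$, replace a family $(u_p)$ by $y\mapsto\theta\,u_p(y/\theta)$ for $0<\theta\le1$, and by the identity for $\theta=0$. This deformation is continuous and preserves local constancy in $p$, which proves the first assertion.

The case $k=0$ gives $H(\Omega)\subset D(\Omega)$. Conversely, by Lemma \ref{lem:families}, a path in $\Homeo(\Omega)$ starting at the identity stays in $H(\Omega)$.
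\end{proof}

Both lower bounds come from the next statement.

\begin{prop}\label{prop:lower}
Suppose that $f=u_1\cdots u_n$ has no fixed point, and that each $u_j$ is conjugate in $G$ to an element supported in a multibox. Then $n\ge d+1$.
\end{prop}

\begin{proof}
Fix a leaf, identified with $\R^d$, and let $M_j$ be the open set of its points moved by $u_j$. Since $f$ has no fixed point, the sets $M_j$ cover the leaf. The slices of a multibox have uniformly bounded diameter, and an element $h\in G$ increases diameters by at most $2\|h\|$. So the components of the $M_j$ form an open cover of $\R^d$ by sets of uniformly bounded diameter, and each point lies in at most $n$ of them. Lebesgue's covering theorem \cite[Chapter IV]{HW}, applied to a large cube, gives a point lying in at least $d+1$ of them.
\end{proof}

Nonzero translations belong to $G$ and have no fixed point. So Propositions \ref{prop:partition} and \ref{prop:lower} prove Theorem \ref{teo:general}(2). Taking $g\neq\Id$ supported in a multibox, we also obtain the last assertion of Theorem \ref{teo:main}(2).

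\section{Conjugate contractions}\label{sec:contractions}

The first lemma turns two maps into contractions by means of one common correction. The idea is Tsuboi's \cite{Ts2}; see also \cite{BV}. Here the correction has to depend continuously on a parameter, and the two maps may coincide for some values of the parameter and not for nearby ones.

\begin{lemma}\label{lem:two}
Let $P$ be a compact totally disconnected metric space and let $E=\B_1$. Let $X_p,Y_p$, for $p\in P$, be continuous families of continuous maps from $E$ to its interior. There is a continuous family $v_p$ of homeomorphisms of $E$, fixing $\partial E$ pointwise, such that for every $p$
\[\diam\,(X_pv_p)^n(E)\to0\quad\text{and}\quad\diam\,(Y_pv_p)^n(E)\to0\qquad(n\to\infty).\]
If $X_p$ and $Y_p$ are locally constant in $p$, then $v_p$ can be taken locally constant.
\end{lemma}

\begin{proof}
The last assertion follows by applying the first to a one-point space, for each piece of a finite clopen partition. We prove the first, and usually omit the index $p$.

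Let $\nu=\nu_p$ be the following homeomorphism of $E$. First apply the map that fixes $\partial E$, sends $X(0)$ to $0$, and is affine on the segments from $X(0)$ to $\partial E$. Then apply a radial homeomorphism, independent of $p$, chosen so that
\[X'=\nu X\quad\text{and}\quad Y'=\nu Y\]
take values in $\B_{1/2}$ for all $p$. Thus $X'(0)=0$. Put $y=y_p=Y'(0)$.

The families $X'$ and $Y'$ are equicontinuous. So there is a radial homeomorphism $\sigma$ of $E$, independent of $p$, which shrinks $\B_{3/4}$ towards $0$ strongly enough that
\begin{equation}\label{eq:tenth}
|X'\sigma(x)|\le\frac{|x|}{10},\qquad |Y'\sigma(x)-y|\le\frac{|x|}{10}\qquad\text{for }|x|\le\tfrac34 .
\end{equation}
Since $X\sigma\nu=\nu^{-1}(X'\sigma)\nu$, the choice $v=\sigma\nu$ already proves the lemma in the case $X=Y$.

We turn to the general case. When $y\neq0$, let $E'=y+\B_{|y|/2}$, which is contained in $\B_{3/4}$. By \eqref{eq:tenth}, $Y'\sigma$ maps $E'$ into $y+\B_{3|y|/20}$, hence into the interior of $E'$. The open set $\{p:y_p\ne0\}$ is a countable disjoint union of compact open sets. Over each of them, identify $E'$ affinely with $E$ and apply the case already proved to the single family $Y'\sigma|_{E'}$. We get homeomorphisms $v'=v'_p$ supported in $E'$ such that
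\[\diam\,(Y'\sigma v')^n(E')\to0.\]
Put $v'_p=\Id$ when $y_p=0$. Since $v'_p$ moves points by at most $|y_p|$, this family is continuous on $P$.

Let $v=\sigma v'\nu$. Then $\nu$ conjugates $Xv$ and $Yv$ to $X'\sigma v'$ and $Y'\sigma v'$, and both of these map $E$ into $\B_{1/2}$. The map $v'$ preserves $\B_{3/4}$ and satisfies $|v'(x)|\le3|x|$. Hence
\[|X'\sigma v'(x)|\le\tfrac3{10}|x|\quad\text{on }\B_{1/2},\]
and $X'\sigma v'$ shrinks $E$ to a point.

If $y=0$, the same estimate holds for $Y'\sigma v'$. If $y\ne0$ and $x\in\B_{1/2}\setminus E'$, then $|y|\le2|x-y|$, so
\[|Y'\sigma v'(x)-y|\le\frac{|x-y|+|y|}{10}\le\frac3{10}|x-y|.\]
As $Y'\sigma v'$ maps $E'$ into itself, some iterate of it maps $E$ into $E'$. The conclusion follows from the choice of $v'$.
\end{proof}

The second lemma is a form of the infinite product used by Anderson \cite{An} and Mather \cite{Ma}.

\begin{lemma}\label{lem:conj}
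Let $U$ be a multibox over a section $P$, and let $W=U(s)$, with slices $W_p=U(s)_p$. Let $X,Y\in G$ be such that $YX^{-1}$ is supported in $W$. Suppose that there is a map $\kappa\colon P\to P$ with $X(W_p)\subset W_{\kappa(p)}$ for all $p$, and that:
\begin{itemize}
\item[(i)] $\kappa^{M+1}=\kappa^M$ for some $M$;
\item[(ii)] if $\kappa(p)=p$, then $\diam X^n(W_p)\to0$ and $\diam Y^n(W_p)\to0$.
\end{itemize}
Then there is $w\in G$ with $wXw^{-1}=Y$. Moreover, for all $n\geq0$ and $p\in P$,
\begin{equation}\label{eq:w}
w=Y^nX^{-n}\ \text{ outside }X^n(W),\qquad w\bigl(X^n(W_p)\bigr)=Y^n(W_p).
\end{equation}
\end{lemma}

\begin{proof}
Put $e=YX^{-1}$. It preserves each $W_p$, so $Y(W_p)\subset W_{\kappa(p)}$. The map $\kappa$ is continuous, so its fixed set is compact. On that set the diameters in (ii) are continuous in $p$ and nonincreasing in $n$, so they tend to $0$ uniformly by Dini's theorem. By (i), they tend to $0$ uniformly on all of $P$.

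Let $w_n=Y^nX^{-n}$, so that
\[w_k^{-1}w_{k+1}=X^keX^{-k}.\]
For $k\ge n$, the element $X^{k-n}eX^{-(k-n)}$ is supported in $W$, so it preserves each $W_p$. Hence $X^keX^{-k}$ is supported in $X^n(W)$ and preserves each $X^n(W_p)$. It follows that $w_k$ satisfies \eqref{eq:w} for all $k\geq n$.

The displacements of $w_k$ and of $w_k^{-1}$ therefore converge uniformly. The limit $w$ of the $w_k$ belongs to $H(\Omega)$, satisfies \eqref{eq:w}, and is supported in $W$. From $w_{k+1}X=Yw_k$ we get $wX=Yw$.

Suppose now that $G=H_{vsp}(\Omega)$. The restrictions to $W_p$ of all the maps $X^keX^{-k}$ are determined by $X$ and $e$ on the slices $W_q$ such that $\kappa^j(q)=p$ for some $j\ge0$. By (i) we may take $j\le M$, so these slices lie within a fixed distance of $p$. Within that distance, $X$, $e$ and the slices of $W$ are locally constant in $p$. Hence so is $w|_{W_p}$, and $w\in G$.
\end{proof}

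\section{Uniform simplicity}\label{sec:simple}

In this section $\Omega$ is minimal. We fix $f,g\in G$ with $g\ne\Id$, and we read the index $i$ modulo $d+1$.

Let $N$ be the nonempty open set $\{\Phi_g\neq0\}$. If $d=1$, let $N$ be $\{\Phi_g>0\}$ instead, after replacing $g$ by $g^{-1}$ if necessary. By minimality and compactness, $N$ is $r_0$-dense for some $r_0$. Choose $R>K(r_0+\|g\|)$ large enough for Proposition \ref{prop:partition} to apply to $f$. Then
\[f=f_0\cdots f_d,\qquad\supp f_i\subset V_i,\]
and every open star $U_{i,p}$ contains a point of $N$ together with its image under $g$.

\begin{lemma}\label{lem:pi}
There is a map $\pi$ sending each $p\in P_i$ to an adjacent vertex $\pi(p)\in P_{i+1}$, along an edge that is locally constant in $p$, such that $\kappa=\pi^{d+1}|_{P_0}$ satisfies $\kappa^{M+1}=\kappa^M$ for some $M$. If $d=1$, then $\pi$ moves $P_0$ to the right and $P_1$ to the left.
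\end{lemma}

\begin{proof}
For $d=1$ the last sentence defines $\pi$, and $\kappa=\Id$. Let $d\geq2$. The centroids of the $d$-simplices form a section. Partition it into clopen $2KR$-separated sets, numbered from $1$ to $M$. Distinct $d$-simplices with a common vertex then have different numbers.

For $p\in P_i$, let $\Delta(p)$ be the $d$-simplex with the least number among those containing $p$, and let $\pi(p)$ be its vertex in $P_{i+1}$. Either $\Delta(\pi(p))=\Delta(p)$, or $\Delta(\pi(p))$ has a smaller number. If $\Delta$ is constant on $p,\pi(p),\dots,\pi^d(p)$, then $\pi^{d+1}(p)=p$. So whenever $\kappa(p)\neq p$, the number of $\Delta(\kappa(p))$ is smaller than that of $\Delta(p)$. This happens fewer than $M$ times along any orbit.
\end{proof}

\begin{lemma}\label{lem:gi}
For each $i$ there is a conjugate $g_i$ of $g$ or $g^{-1}$ in $G$ such that, for all $p\in P_i$, the set $g_i(V_{i,p})$ is disjoint from $V_i$ and lies in the leafwise interior of $V_{i+1,\pi(p)}$.
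\end{lemma}

\begin{proof}
Let $\tilde g=g^{-1}$ if $d=i=1$, and let $\tilde g=g$ otherwise. Fix $p\in P_i$, and identify $U_{i,p}$ with $\R^d$ through the multibox coordinates. Then $p=0$ and $V_{i,p}=\B_{2d+1}$. The set
\[Z=\{x\in U_{i,p}\cap U_{i+1,\pi(p)}:\ \mu_i(x)>2d+2,\ \mu_{i+1}(x)<2d+1\}\]
is open in the leaf. It contains a point $z$ of the edge $[p,\pi(p)]$, close to $\pi(p)$.

By the choice of $R$ there is $x\in U_{i,p}$ with $x\ne\tilde g(x)\in U_{i,p}$. If $d=1$, we can take $\tilde g(x)$ on the same side of $x$ as $z$ is of $p$. So there is a compactly supported homeomorphism $h_1$ of $U_{i,p}$ with $h_1(p)=x$ and $h_1(z)=\tilde g(x)$. For small $\varepsilon$ we have $\tilde gh_1(\B_\varepsilon)\subset h_1(Z)$.

Let $h_2$ be a radial homeomorphism supported in $\B_{2d+2}$ with $h_2(\B_{2d+1})=\B_\varepsilon$. It fixes $Z$ pointwise, so $h=h_1h_2$ satisfies
\[\tilde g\bigl(h(V_{i,p})\bigr)\subset h(Z).\]
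The coordinates and $Z$ are locally constant in $p$. By continuity of $\Phi_{\tilde g}$, the same $h$ therefore works on a neighborhood of $p$ in $P_i$. By compactness we get a locally constant family, that is, an element $h\in H_{vsp}(\Omega)$ supported in $U_i$. Take $g_i=h^{-1}\tilde gh$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}(2)]
The lower bound was proved in Section \ref{sec:partition}. For the upper bound, put
\[k_i=g_dg_{d-1}\cdots g_i,\qquad k=k_0,\qquad e=(k_1f_1k_1^{-1})\cdots(k_df_dk_d^{-1})\,f_0 .\]
Since $k_i(V_i)\subset V_0$, the element $e$ is supported in $V_0$. Hence both $k$ and $e^{-1}k$ map each $V_{0,p}$ into the leafwise interior of $V_{0,\kappa(p)}$.

Apply Lemma \ref{lem:two} to $k$ and $e^{-1}k$, on the slices $V_{0,p}$ over the clopen set $\{p:\kappa(p)=p\}$. We obtain $v\in G$, supported in $V_0$, such that the iterates of $kv$ and of $e^{-1}kv$ shrink each of these slices to a point.

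Now replace $g_0$ by its conjugate $v^{-1}g_0v$. Since $g_0(V_0)\cap V_0=\emptyset$, this conjugate agrees with $g_0v$ on $V_0$. So $e$ is unchanged, and the new $k$ agrees on $V_0$ with the former $kv$. Lemma \ref{lem:conj} then applies with $W=V_0$, $X=k$ and $Y=e^{-1}k$. It gives $w_0\in G$ with $w_0(e^{-1}k)w_0^{-1}=k$, that is,
\begin{equation}\label{eq:cycle}
w_0=kw_0k^{-1}e .
\end{equation}

Define inductively $\bar w_i=g_iw_ig_i^{-1}$ for $0\le i\le d$, and $w_i=\bar w_{i-1}f_i$ for $1\le i\le d$. Expanding, we find $\bar w_df_0=kw_0k^{-1}e$, which equals $w_0$ by \eqref{eq:cycle}. Since $w_i\bar w_i^{-1}=[w_i,g_i]$, we obtain
\begin{align*}
f=f_0f_1\cdots f_d&=(\bar w_d^{-1}w_0)(\bar w_0^{-1}w_1)\cdots(\bar w_{d-1}^{-1}w_d)\\
&=\bar w_d^{-1}\,[w_0,g_0][w_1,g_1]\cdots[w_d,g_d]\,\bar w_d .
\end{align*}
Each $[w_i,g_i]$ is the product of a conjugate of $g_i$ and of $g_i^{-1}$. So it contributes one conjugate of $g$ and one of $g^{-1}$.
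\end{proof}

\section{Commutator width one}\label{sec:commutator}

In this section $\Omega$ need not be minimal. For $c=(c_0,\dots,c_d)\in(0,\infty)^{d+1}$, let $\tau_c$ be the map that preserves every simplex and acts on barycentric coordinates by
\[\lambda_j\circ\tau_c=\frac{c_j\lambda_j}{c_0\lambda_0+\dots+c_d\lambda_d}.\]
These formulas agree on common faces, and $\tau_c\in H_{vsp}(\Omega)$ by Lemma \ref{lem:triang}(iii). The map $c\mapsto\tau_c$ is a homomorphism from the multiplicative group $(0,\infty)^{d+1}$, and it is trivial on constant vectors. In particular the $\tau_c$ commute. By Lemma \ref{lem:triang}(ii), each $\tau_c$ is Lipschitz along leaves, with a constant that is independent of $R$. It preserves each star $U_{i,p}$, and there
\begin{equation}\label{eq:mu}
\mu_i\circ\tau_c\le\Bigl(\max_{j\ne i}\frac{c_j}{c_i}\Bigr)\mu_i .
\end{equation}

Let $a_i$ be the map $\tau_c$ with $c_j=2^{-(j-i)^2}$, and let $b$ be the map $\tau_c$ with $c_j=4^j$. The identity $-(j-i)^2+2j=-(j-i-1)^2+2i+1$ and \eqref{eq:mu} give
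\begin{equation}\label{eq:ab}
a_ib=a_{i+1},\qquad \mu_i\circ a_i\le\tfrac12\mu_i .
\end{equation}

We now let $R$ tend to infinity. The elements below are families of elements of $G$, defined for all large $R$, and statements about them are meant for large $R$. We write $\alpha\approx\tau_c$ if
\[\sup_{x\in\Omega}\dist\bigl(\alpha(x),\tau_c(x)\bigr)=o(R).\]
The uniform Lipschitz bound gives the first of the following rules. The second follows from \eqref{eq:sizes} and \eqref{eq:mu}.
\begin{itemize}
\item[(A1)] If $\alpha\approx\tau_c$ and $\alpha'\approx\tau_{c'}$, then $\alpha\alpha'\approx\tau_c\tau_{c'}$ and $\alpha^{-1}\approx\tau_c^{-1}$.
\item[(A2)] Let $\alpha\approx\tau_c$, let $\Lambda>\max_{j\neq i}c_j/c_i$, and let $I\subset(0,\infty)$ be compact. For large $R$, we have $\alpha(U_i(s)_p)\subset U_i(\Lambda s)_p$ for all $s\in I$ and $p\in P_i$.
\end{itemize}

\begin{lemma}\label{lem:absorb}
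Let $\alpha\approx a_i$ and $\beta\approx b$, and let $u\approx\Id$ be supported in $V_i$. Then there are $v\approx\Id$ and $w\approx\Id$ such that
\[[\alpha v,\beta w]=[\alpha,\beta]\,u .\]
\end{lemma}

\begin{proof}
Put $\alpha'=u^{-1}\beta\alpha\beta^{-1}$. Then $[\alpha,\beta]u=\alpha\alpha'^{-1}$. Since $a_i$ and $b$ commute, (A1) gives $\alpha'\approx a_i$. By (A2) there are constants $s_1<s_2$, depending only on $d$, such that $W=U_i(s_1)$ and its slices $W_p$ satisfy
\[V_i\cup\beta^{-1}(V_i)\subset W,\qquad\beta(W_p)\subset U_i(s_2)_p .\]

\emph{Step 1: choice of $v$.} By \eqref{eq:ab} and (A2), for each fixed $\varepsilon\in(0,1]$ and all large $R$,
\begin{equation}\label{eq:trap}
\alpha(U_i(s)_p)\cup\alpha'(U_i(s)_p)\subset U_i(2s/3)_p\qquad\text{for all }s\in[\varepsilon,s_2],\ p\in P_i .
\end{equation}
Hence \eqref{eq:trap} also holds with $\varepsilon=\varepsilon(R)$ tending to $0$ slowly enough. Apply Lemma \ref{lem:two} to $\alpha$ and $\alpha'$ on the slices of $U_i(\varepsilon)$. This gives $v\in G$ supported in $U_i(\varepsilon)\subset V_i$. By \eqref{eq:sizes}, $\|v\|\le2KR\varepsilon$, so $v\approx\Id$.

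The map $v$ preserves $U_i(s)_p$ for $s\ge\varepsilon$, so \eqref{eq:trap} also holds for $\alpha v$ and $\alpha'v$. Thus some iterate of each of them maps $U_i(s_2)_p$ into $U_i(\varepsilon)_p$. By the choice of $v$, for each fixed large $R$,
\begin{equation}\label{eq:shrink}
\diam\,(\alpha v)^n(U_i(s_2)_p)\to0,\qquad\diam\,(\alpha'v)^n(U_i(s_2)_p)\to0\qquad(n\to\infty).
\end{equation}

\emph{Step 2: choice of $w$.} Put $X=\alpha v$ and $Y=\beta^{-1}(\alpha'v)\beta$. Then
\[YX^{-1}=(\beta^{-1}u^{-1}\beta)\cdot\alpha\,(\beta^{-1}v\beta\,v^{-1})\,\alpha^{-1}.\]
Both bracketed elements are supported in $W$, and $\alpha(W)\subset W$. So $YX^{-1}$ is supported in $W$. We also have $X(W_p)\subset W_p$. By \eqref{eq:shrink}, the diameters of $X^n(W_p)$ and of $Y^n(W_p)=\beta^{-1}(\alpha'v)^n\beta(W_p)$ tend to $0$.

Lemma \ref{lem:conj}, with $\kappa=\Id$, gives $w\in G$ with $wXw^{-1}=Y$. This means that $(\beta w)(\alpha v)(\beta w)^{-1}=\alpha'v$. Therefore
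\[[\alpha v,\beta w]=\alpha v\,(\alpha'v)^{-1}=\alpha\alpha'^{-1}=[\alpha,\beta]\,u .\]

\emph{Step 3: $w$ is small.} By (A1), $X\approx a_i$ and $Y\approx a_i$. Fix $n$. Then $Y^nX^{-n}\approx\Id$. By (A2), for large $R$ both $X^n(W_p)$ and $Y^n(W_p)$ lie in $U_i((2/3)^ns_1)_p$. So \eqref{eq:w} and \eqref{eq:sizes} give
\[\limsup_{R\to\infty}\frac{\|w\|}{R}\le2K\,(2/3)^ns_1 .\]
As $n$ is arbitrary, $w\approx\Id$.
\end{proof}

\begin{teo}\label{teo:commutator}
For any tilable lamination, every $f\in G$ is a commutator in $G$.
\end{teo}

\begin{proof}
For large $R$, write $f=f_0\cdots f_d$ as in Proposition \ref{prop:partition}. The norms $\|f_i\|$ are bounded independently of $R$, so $f_i\approx\Id$. We construct, for $0\le i\le d+1$, elements $\alpha_i\approx a_i$ and $\beta_i\approx b$ with
\[[\alpha_i,\beta_i]=f_0\cdots f_{i-1}.\]
Start with the commuting pair $\alpha_0=a_0$, $\beta_0=b$. Given $\alpha_i$ and $\beta_i$ with $i\le d$, apply Lemma \ref{lem:absorb} with $u=f_i$, and put
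\[\beta_{i+1}=\beta_iw,\qquad\alpha_{i+1}=\alpha_iv\,\beta_{i+1}.\]
By (A1) and \eqref{eq:ab}, $\beta_{i+1}\approx b$ and $\alpha_{i+1}\approx a_{i+1}$. The identity $[xy,y]=[x,y]$ gives
\[[\alpha_{i+1},\beta_{i+1}]=[\alpha_iv,\beta_iw]=f_0\cdots f_i .\]
There are only $d+1$ steps, so all of them are valid for one sufficiently large $R$. For that $R$ we have $f=[\alpha_{d+1},\beta_{d+1}]$.
\end{proof}

\begin{proof}[End of the proofs of Theorems \ref{teo:main} and \ref{teo:general}]
Proposition \ref{prop:connected} and Theorem \ref{teo:commutator} give Theorem \ref{teo:general}(1). With Theorem \ref{teo:K}, they also give items (1) and (3) of Theorem \ref{teo:main}. Item (2) of Theorem \ref{teo:general} was proved in Section \ref{sec:partition}, and item (2) of Theorem \ref{teo:main} in Section \ref{sec:simple}.

It remains to see that $G$ is not simple when $\Omega$ is not minimal. Let $Z$ be the closure of a leaf that is not dense. The group $G$ preserves $Z$, so the elements fixing $Z$ pointwise form a normal subgroup. This subgroup contains nontrivial elements supported in a box disjoint from $Z$, and it contains no nonzero translation. So it is nontrivial and proper.
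\end{proof}

\end{document}
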